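\documentclass[11pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage{hyperref}
\setlist{nosep,leftmargin=2.6em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\MOA}{\operatorname{MOA}}
\newcommand{\TD}{\operatorname{TD}}
\newcommand{\RTD}{\operatorname{RTD}}
\title{Existence of Mixed Orthogonal Arrays of Strength Two\\
with Any Number of Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A \textit{mixed orthogonal array} of strength two with $N$ \textit{runs} and \textit{levels} $s_1,\ldots,s_k$ is an $N\times k$ array whose $i$th column uses $s_i$ symbols, and in which any two columns show every ordered pair of their symbols equally often. Such an array can exist only if $s_is_j$ divides $N$ whenever $i\ne j$. Hedayat, Sloane, and Stufken posed the existence problem for each number $k$ of columns, and nearly complete answers have been obtained for $k\le6$. We prove that when $N\ge Ck^{78}$, with $C$ an absolute constant, divisibility is sufficient for all choices of levels, with exactly one family of exceptions: $k\ge4$, $N\equiv4\pmod 8$, and one level equal to $N/2$. For every $k$, this settles the problem in all but finitely many cases. The proof combines discrepancy rounding, local switches, and Wilson's inflation of transversal designs. It also gives resolvable transversal designs with $k$ groups of any size $q\ge3$, for every index above a constant times $k^{16}$.
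\end{abstract}

\section{Introduction}

A \textit{mixed orthogonal array} of strength two, written $\MOA(N;s_1,\ldots,s_k)$, is an $N\times k$ array in which column $i$ takes its entries from a set of $s_i$ symbols, and any two distinct columns $i,j$ contain each ordered pair of their symbols exactly $N/(s_is_j)$ times. The rows are \textit{runs}, the columns are \textit{factors}, and $s_i$ is the \textit{level} of factor $i$. These arrays were introduced by Rao \cite{Rao} and are standard plans for experiments whose factors have different numbers of settings \cite{HSS}. For $k\ge2$ and all $s_i\ge2$, call the parameters $(N;s_1,\ldots,s_k)$ \textit{admissible} if
\[
 s_is_j\mid N\qquad\text{for all }i\ne j.
\]

The basic question is which admissible parameters belong to an array. For $k\le3$ they all do. Hedayat, Sloane, and Stufken \cite{HSS} posed the problem for $k=4,5,6,\ldots$, and it has been attacked one value of $k$ at a time. Chen, Ji, and Lei \cite{CJL} solved it for $k=4$, and for $k=5$ apart from one case. In 2026, Shan, Chen, and Sun \cite{SCS} solved it for $k=6$ apart from nine cases. They describe the theory for $k=7$ as far from complete and list it as an open problem. These papers rest on individually constructed small arrays, and on a case analysis that grows with $k$.

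For general $k$, more is known when all levels equal one number $q$. An array with $N=q^2$ is then equivalent to $k-2$ mutually orthogonal Latin squares (MOLS) of order $q$. Chowla, Erd\H os, and Straus \cite{CES} showed that these exist once $q$ exceeds a fixed power of $k$, and later work, including that of Wilson \cite{Wilson} and Beth \cite{Beth}, lowered the power. For fixed $k$ and $q$, Ray-Chaudhuri and Singhi \cite{RS} proved existence for all large admissible $N$. Kuperberg, Lovett, and Peled \cite{KLP} made that threshold polynomial in $k$ and $q$. Keevash's partite decomposition theorem \cite{Keevash} allows unequal levels, provided that they are large and of comparable size.

A solution for all levels has to cover more than these two regimes, equal or comparable large levels and fixed levels with large $N$. One level may be close to $N$ while the rest are tiny, or many moderate levels may together force a large $N$. There are real obstructions here: an $\MOA(4w;2w,2,2,2)$ exists for no odd $w$ \cite{CJL}. In this paper we show that this obstruction, with further two-level columns added, is the only one that persists for large $N$. The threshold is polynomial in $k$ and does not depend on the levels.

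We first reduce arbitrary levels to a common \textit{core} multiplied by weights (Section~\ref{sec:common}). When the core is small and the weights have a large product, we build an approximate array and repair it with switches that were planted in advance (Section~\ref{sec:blocks}). Inflation then removes the restriction on the core (Section~\ref{sec:inflate}). Core two, where the exceptions lie, is treated separately (Section~\ref{sec:two}).

\section{Results}

Call admissible parameters \textit{exceptional} if
\[
 k\ge4,\qquad N\equiv4\pmod 8,\qquad s_i=N/2\ \text{ for some } i.
\]
Admissibility then forces all the other levels to be 2.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $(N;s_1,\ldots,s_k)$ is admissible and $N\ge Ck^{78}$, then an $\MOA(N;s_1,\ldots,s_k)$ exists if and only if the parameters are not exceptional.
\end{theorem}

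Every level divides $N$, so for fixed $k$ only finitely many admissible parameter sets lie below the threshold. This gives the following answer to the problem of Hedayat, Sloane, and Stufken; Table~\ref{tab:results} compares it with the earlier classifications.

\begin{theorem}\label{thm:finite}
For each $k$, all but finitely many of the admissible, nonexceptional parameter sets with $k$ factors belong to a mixed orthogonal array.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lccl}
\toprule
Factors & Further nonexistent cases & Cases left undecided & Reference\\
\midrule
$k\le3$ & 0 & 0 & \cite{HSS}\\
$k=4$ & 1 & 0 & \cite{CJL}\\
$k=5$ & 4 & 1 & \cite{CJL}\\
$k=6$ & 11 & 9 & \cite{SCS}\\
every $k$ & \multicolumn{2}{c}{finitely many in total, all with $N<Ck^{78}$} & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Admissible, nonexceptional parameter sets for which the cited work gives no array.}\label{tab:results}
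\end{table}

We do not determine the finite lists. They involve questions such as the existence of three MOLS of order 10, and of projective planes of given order. We also make no claim that the exponent 78 is close to the truth. It cannot be lowered below 2, because there are never $q$ MOLS of order $q\ge2$.

Define the \textit{core} of admissible parameters to be the largest integer $q$ such that $q^2\mid N$ and $qs_i\mid N$ for every $i$. The main step toward Theorem~\ref{thm:main} is a result that uses no asymptotic bound on MOLS.

\begin{theorem}\label{thm:surplus}
There is an absolute constant $C'$ such that an array exists for all admissible, nonexceptional parameters whose core $q$ satisfies $N/q^2\ge C'k^{48}$.
\end{theorem}

A \textit{resolvable transversal design} $\RTD_\lambda(k,q)$ is equivalent to an $\MOA(\lambda q^2;\lambda q,q,\ldots,q)$ with $k+1$ columns, in which the first column records the parallel class. For these designs the exponent is smaller.

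\begin{theorem}\label{thm:rtd}
There is an absolute constant $C''$ such that, for $k\ge3$, $q\ge2$, and $\lambda\ge C''k^{16}$, an $\RTD_\lambda(k,q)$ exists if and only if $q\ge3$ or $\lambda$ is even.
\end{theorem}

Besides Hall's marriage theorem and standard facts about Latin squares, the proofs use two published results.
\begin{enumerate}
\item[(I)] (Ingham \cite{Ingham}.) There is an $x_0$ such that the interval $[x,x+x^{2/3}]$ contains a prime for every real $x\ge x_0$.
\item[(B)] (Beth \cite{Beth}.) There is an $n_0\ge1$ such that every order $n\ge n_0$ admits at least $n^{1/14.8}$ MOLS.
\end{enumerate}

\section{AI Usage}

The proofs and the text were produced by the large language model Claude (Anthropic). No computation enters the argument, and it has not been checked with a proof assistant.

\section{Common representations and elementary constructions}\label{sec:common}

\subsection{Notation and three operations}
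Write $[n]=\{0,\ldots,n-1\}$. In auxiliary arrays a level is allowed to equal 1. A \emph{transversal design} $\TD(k,q)$ is an $\MOA(q^2;q,\ldots,q)$ with $k$ columns. It exists whenever $q$ is a prime power with $q\ge k-1$. For $k\le3$ it exists for every $q$: use the runs $(x,y,x+y)$ over $\Z_q$.

The following operations are standard \cite{HSS,CJL}. Each is checked by counting the occurrences of one symbol pair.
\begin{description}
\item[Collapsing.] A level may be replaced by any of its divisors, by merging symbols in classes of equal size. A column may also be deleted.
\item[Product.] Pairing each run of an $\MOA(N;s_1,\ldots,s_k)$ with each run of an $\MOA(N';s'_1,\ldots,s'_k)$ gives an $\MOA(NN';s_1s'_1,\ldots,s_ks'_k)$.
\item[Stacking.] Suppose that two arrays have the same levels outside column $i$, and that $N/s_i=N'/s'_i$. Give them disjoint symbol sets in column $i$ and list all their runs. The result has $N+N'$ runs and level $s_i+s'_i$ in column $i$.
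\end{description}

\subsection{Weighted arrays and the core}
Let $u=(u_1,\ldots,u_k)$ be a list of positive integer \emph{weights}, and put $U=u_1\cdots u_k$. A \emph{weighted array} $W(q;u)$ is an
\[
 \MOA(q^2U;\,qu_1,\ldots,qu_k).
\]
In columns $i,j$ each pair occurs $U/(u_iu_j)$ times, whatever the value of $q$. We use three facts.
\begin{enumerate}
\item[(W1)] The list of all tuples in $[u_1]\times\cdots\times[u_k]$ is a $W(1;u)$.
\item[(W2)] If a $\TD(k,q)$ exists, its product with $W(1;u)$ is a $W(q;u)$.
\item[(W3)] If $u$ and $u'$ agree outside coordinate $i$, stacking a $W(q;u)$ and a $W(q;u')$ gives a weighted array with weight $u_i+u'_i$ in that coordinate.
\end{enumerate}

\begin{lemma}\label{lem:core}
Let $(N;s_1,\ldots,s_k)$ be admissible with core $q$. There are weights $u$ such that $N=q^2U$ and $s_i\mid qu_i$ for every $i$. Hence any $W(q;u)$ collapses to an $\MOA(N;s_1,\ldots,s_k)$.
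\end{lemma}

\begin{proof}
Fix a prime $p\mid N$. Let $n$ be its exponent in $N$, and let $a$ be its largest exponent in any level, attained in column $i$. Its exponent in $q$ is $e=\min(\lfloor n/2\rfloor,n-a)$. Put the factor $p^{n-2e}$ into $u_i$, and put no factor $p$ into the other weights. The exponent of $p$ in $qu_i$ is $n-e\ge a$. For $j\ne i$, admissibility bounds the exponent of $p$ in $s_j$ by $\min(a,n-a)$, which is at most $e$.
\end{proof}

\paragraph{A small example.}
The parameters $(540;18,30,6,6,2)$ have core $q=6$ and weights $(3,5,1,1,1)$. The corresponding weighted array would be an $\MOA(540;18,30,6,6,6)$. There is no $\TD(5,6)$, so (W2) does not supply it. The constructions below deal with this kind of situation when $U$ is large.

\subsection{The exceptional parameters}
The nonexistence argument is the usual one for Hadamard matrices.

\begin{lemma}\label{lem:exception}
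No array has exceptional parameters.
\end{lemma}

\begin{proof}
Suppose that $k\ge4$ and $s_1=N/2$, and write the symbols of the other columns as $\pm1$. Each symbol of column 1 occurs in two runs, and these have opposite entries in all the other columns. Keep one run from each such pair. This halves the inner products between the other columns, so columns $2,3,4$ become pairwise orthogonal sign vectors $f,g,h$ of length $N/2$. Then
\[
 \frac N2=\sum_r(f_r+g_r)(f_r+h_r),
\]
and every term on the right is 0 or 4. Thus $8\mid N$.
\end{proof}

\section{Balanced blocks: a rounding and switching construction}\label{sec:blocks}

The arrays in this section are assembled from small blocks in which every column is balanced. A random choice of blocks gives the correct pair counts on average. Rounding turns this average into an actual choice whose errors are bounded independently of $N$, and switches inside reserved pairs of blocks then cancel the errors. Reserving such pairs in advance is an instance of the absorbing method \cite{RRS}. The effect of one switch is the basic move for two-way contingency tables \cite{DS}.

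\subsection{Rounding}
We need a multiple-choice form of the Beck--Fiala theorem \cite{BF}. The proof is theirs, with one extra equation for each choice.

\begin{lemma}\label{lem:round}
Let $L>0$, and let $X_1,\ldots,X_M$ be random vectors in $\R^d$. Suppose that each takes finitely many values, all of $\ell_1$-norm at most $L$. Then one can choose a possible value $x_h$ of each $X_h$ so that every coordinate of $\sum_hx_h-\sum_h\mathbb EX_h$ has absolute value at most $2L$.
\end{lemma}

\begin{proof}
For each possible value $\omega$ of $X_h$, introduce a variable $p_{h,\omega}\in[0,1]$, initially its probability. We change these variables while keeping $\sum_\omega p_{h,\omega}=1$ for every $h$, and we follow the vector $S=\sum_{h,\omega}p_{h,\omega}\,\omega$.

A variable is \emph{floating} if it lies strictly between 0 and 1. Suppose that there are $f>0$ floating variables. An index $h$ that has one has at least two, so at most $f/2$ indices are involved. Call a coordinate $z$ \emph{heavy} if $\sum|\omega_z|>2L$, where the sum is over the floating pairs $(h,\omega)$. These sums add up to at most $fL$ over all coordinates, so fewer than $f/2$ coordinates are heavy.

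Preserving the sum for each involved index, and preserving each heavy coordinate of $S$, therefore imposes fewer than $f$ homogeneous linear equations on a change of the floating variables. Move along a nonzero solution until some floating variable reaches 0 or 1, and repeat. At the end, each $h$ has exactly one variable equal to 1, and this selects $x_h$.

A coordinate of $S$ does not change while it is heavy. From the moment it is not heavy, only the variables floating at that moment can move, each by at most 1 in total. So that coordinate changes by at most $2L$.
\end{proof}

\subsection{Building an array from blocks}

\begin{proposition}\label{prop:blocks}
Let $k\ge3$, $b\ge3$, and $n\ge2$. For $2\le j\le k$, let $\sigma_j\ge2$ be a divisor of $b$ and let $v_j$ be a positive integer. Put $V=v_2\cdots v_k$ and $F_{ij}=nV/(v_iv_j)$. If
\[
 \sigma_i\sigma_j\mid bF_{ij}\quad\text{and}\quad F_{ij}\ge3k^4b^4
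 \qquad(2\le i<j\le k),
\]
then an $\MOA(bnV;\,n,\sigma_2v_2,\ldots,\sigma_kv_k)$ exists.
\end{proposition}

The proof occupies the next five steps. Throughout, put
\[
 K=\binom{k-1}2\le\frac{k^2}2,\qquad D=2k^2b.
\]

\paragraph{Step 1: blocks, positions, and fibers.}
A map $c_j:[b]\to[\sigma_j]$ is \emph{balanced} if it takes each value $b/\sigma_j$ times. A \emph{block} is a list $c=(c_2,\ldots,c_k)$ of balanced maps, viewed as the columns of an array with $b$ rows. Writing $e_x$ for a standard unit column vector, the \emph{table} of columns $i,j$ is the $\sigma_i\times\sigma_j$ matrix
\[
 T(c_i,c_j)=\sum_{r\in[b]}e_{c_i(r)}\,e_{c_j(r)}^{\mathsf T}.
\]
Its row sums are $b/\sigma_i$ and its column sums are $b/\sigma_j$.

A \emph{position} is a pair $(a,g)$ with $a\in[n]$ and $g\in[v_2]\times\cdots\times[v_k]$. We will put one block at each position. The block $c$ at $(a,g)$ contributes the $b$ runs
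\[
 \bigl(a,\ (g_2,c_2(r)),\ \ldots,\ (g_k,c_k(r))\bigr),\qquad r\in[b].
\]
There are $bnV$ runs in all. However the blocks are chosen, each pair of symbols occurs $(V/v_j)(b/\sigma_j)$ times in columns $1$ and $j$. Only the column pairs with $2\le i<j\le k$ need attention.

For such a pair and for $\gamma\in[v_i]$, $\delta\in[v_j]$, the \emph{fiber} $(i,j,\gamma,\delta)$ consists of the $F_{ij}$ positions with $g_i=\gamma$ and $g_j=\delta$. Its \emph{total} is the sum of $T(c_i,c_j)$ over the blocks at these positions. Its \emph{target} is the constant matrix with entries $bF_{ij}/(\sigma_i\sigma_j)$, which are integers by hypothesis. The runs form the required array exactly when every total equals its target.

\paragraph{Step 2: reserving slots.}
For each $g$, choose $\lfloor n/2\rfloor\ge n/3$ disjoint pairs among the positions $(a,g)$, and call these pairs \emph{slots}. The two positions of a slot lie in the same $K$ fibers, one for each column pair. Each fiber contains at least $F_{ij}/3\ge k^4b^4$ slots. Any $w$ fibers therefore contain, between them, at least
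\[
 wk^4b^4/K\ge wDb^3
\]
distinct slots. By Hall's theorem, each fiber can be assigned $Db^3$ of its own slots, with no slot assigned twice.

A \emph{type} for the fiber $(i,j,\gamma,\delta)$ is a triple $(x,x',y)$, where $x,x'\in[\sigma_i]$ are distinct and $y\in[\sigma_j]$ is nonzero. There are at most $b^3$ types. From the slots assigned to the fiber, \emph{reserve} exactly $D$ for each type. All positions outside the reserved slots are \emph{free}.

\paragraph{Step 3: a filling with the right expectation.}
At a free position, choose the columns of the block independently and uniformly among the balanced maps.

At a slot reserved for the fiber $(i,j,\gamma,\delta)$ with type $(x,x',y)$, choose the first block $c$ in the same way, but conditioned on
\[
 c_i(0)=x,\qquad c_i(1)=x',\qquad c_j(0)=y,\qquad c_j(2)=0.
\]
Balanced maps with these values exist, and the columns remain independent. Obtain the second block $c'$ from $c$ by exchanging rows $0,1$ in column $i$ and rows $0,2$ in column $j$. Every other column of $c'$ equals the corresponding column of $c$. This step is the reason for assuming $b\ge3$.

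We claim that the expected total of every fiber is its target. Suppose that two random balanced columns $c_\ell,c_m$ are independent, and that the distribution of $c_\ell$ is invariant under permutations of its symbols. Then each entry of their expected table is
\begin{equation}\label{eq:mean}
 \sum_{r\in[b]}\frac1{\sigma_\ell}\Pr\bigl(c_m(r)=\eta\bigr)=\frac b{\sigma_\ell\sigma_m}
 \qquad(\eta\in[\sigma_m]).
\end{equation}
Now fix a fiber $(i,j,\gamma,\delta)$. Equation~\eqref{eq:mean} applies to columns $i,j$ at each free position. It also applies to both blocks of a slot reserved for a different column pair, because at least one of the columns $i,j$ is unconditioned there.

The remaining slots in this fiber are reserved for the column pair $(i,j)$. Distinct fibers for this pair are disjoint, so these are exactly the slots reserved for the fiber itself. Group them by $y$. Within a group, each ordered pair $(x,x')$ of distinct symbols occurs $D$ times. For a uniformly chosen slot in the group, the distributions of $c_i$ and $c'_i$ are thus invariant under symbol permutations, and these columns are independent of $c_j$ and $c'_j$. So \eqref{eq:mean} holds on average over the group. Adding over all $F_{ij}$ positions proves the claim.

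\paragraph{Step 4: rounding.}
Collect all entries of all the totals into one vector. This vector is a sum of contributions, one from each free position and one from each reserved slot. A block adds a nonnegative table with entry sum $b$ to each of $K$ fibers. Each contribution therefore has $\ell_1$-norm at most $2Kb\le k^2b$.

Lemma~\ref{lem:round} gives an actual filling, of the form described in Step~3, in which every fiber has an error matrix
\[
 E=\text{total}-\text{target}\qquad\text{with}\qquad|E(x,y)|\le D\ \text{ for all }x,y.
\]
The entries of $E$ are integers. Its row and column sums are zero, since all blocks are balanced. Consequently
\begin{equation}\label{eq:error}
 E=\sum_{x\ne0}\sum_{y\ne0}E(x,y)\,(e_x-e_0)(e_y-e_0)^{\mathsf T}.
\end{equation}
Indeed, both sides have zero row and column sums, and they agree outside row 0 and column 0.

\paragraph{Step 5: switching.}
Take a slot reserved for $(i,j,\gamma,\delta)$ with type $(x,x',y)$. To \emph{switch} it, interchange column $j$ of its two blocks. Both blocks remain balanced.

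Tables that do not involve column $j$ are unchanged. For $\ell\notin\{i,j\}$ we have $c_\ell=c'_\ell$, so the switch only interchanges the two tables for columns $j,\ell$. The two positions lie in the same fibers, so no total for this column pair changes. The only total affected is that of the fiber $(i,j,\gamma,\delta)$, and its change is
\begin{align*}
 &T(c_i,c'_j)+T(c'_i,c_j)-T(c_i,c_j)-T(c'_i,c'_j)\\
 &\qquad=-\sum_{r\in[b]}\bigl(e_{c_i(r)}-e_{c'_i(r)}\bigr)\bigl(e_{c_j(r)}-e_{c'_j(r)}\bigr)^{\mathsf T}
 =-(e_x-e_{x'})(e_y-e_0)^{\mathsf T}.
\end{align*}
For the last equality, the first factor vanishes unless $r\in\{0,1\}$, and the second vanishes unless $r\in\{0,2\}$.

Treat each fiber as follows, using its error matrix from Step~4. For all nonzero $x$ and $y$, switch $E(x,y)$ of its slots of type $(x,0,y)$ if $E(x,y)>0$, and switch $-E(x,y)$ of its slots of type $(0,x,y)$ if $E(x,y)<0$. There are enough slots because $|E(x,y)|\le D$. By \eqref{eq:error}, these switches change the total by $-E$, and they affect no other fiber. Every total now equals its target, which proves Proposition~\ref{prop:blocks}.\qed

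\paragraph{A small example: one switch.}
Take $b=3$ and three ternary columns, displayed in the order $i,j,\ell$. A slot of type $(1,0,2)$ may be filled and then switched as follows:
\[
 \begin{pmatrix}1&2&0\\0&1&1\\2&0&2\end{pmatrix},\
 \begin{pmatrix}0&0&0\\1&1&1\\2&2&2\end{pmatrix}
 \quad\longrightarrow\quad
 \begin{pmatrix}1&0&0\\0&1&1\\2&2&2\end{pmatrix},\
 \begin{pmatrix}0&2&0\\1&1&1\\2&0&2\end{pmatrix}.
\]
Taken together, the two blocks lose the rows $(1,2,0)$ and $(0,0,0)$ and gain $(1,0,0)$ and $(0,2,0)$. The pair counts involving the third column do not move. The counts in the first two columns change by $-(e_1-e_0)(e_2-e_0)^{\mathsf T}$.

\subsection{Weighted arrays with a small core}
For $k\ge3$, put
\[
 \rho(u)=\min_{2\le i<j\le k}\frac U{u_iu_j}.
\]
The minimum omits all pairs containing column 1, so a single large weight $u_1$ is enough to make $\rho(u)$ large.

\begin{lemma}\label{lem:small}
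If $k\ge3$, $q\ge3$, and $\rho(u)\ge3k^4q^3$, then a $W(q;u)$ exists.
\end{lemma}

\begin{proof}
Use Proposition~\ref{prop:blocks} with $b=q$, $n=qu_1$, $\sigma_j=q$, and $v_j=u_j$. Then $F_{ij}=qU/(u_iu_j)$ is a multiple of $q$ and is at least $3k^4q^4$. The resulting array has $q^2U$ runs and levels $qu_1,\ldots,qu_k$.
\end{proof}

\section{Large cores: inflating a transversal design}\label{sec:inflate}

The threshold in Lemma~\ref{lem:small} depends on $q$. To remove this dependence, we adapt Wilson's construction with one truncated group \cite{Wilson} to weighted arrays. The point is that the ingredient with a deleted run can be made from an ordinary transversal design, so weighted arrays with holes are never needed.

\begin{lemma}\label{lem:wilson}
Let $m\ge1$ and $1\le r\le t$. If a $\TD(k+1,t)$, a $\TD(k,m+1)$, a $W(m;u)$, and a $W(r;u)$ exist, then a $W(mt+r;u)$ exists.
\end{lemma}

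\begin{proof}
Number the columns of the $\TD(k+1,t)$ from $0$ to $k$, with symbols in $[t]$. Choose a set $Y$ of $r$ symbols of column 0, and let $Q$ be the disjoint union of $[t]\times[m]$ and $Y$. Column $i$ of the new array has symbol set $Q\times[u_i]$. Its runs come from three sources.
\begin{enumerate}
\item For each run $z=(z_0,\ldots,z_k)$ of the $\TD(k+1,t)$ with $z_0\notin Y$, take a $W(m;u)$ whose column $i$ has symbol set $(\{z_i\}\times[m])\times[u_i]$.
\item For each run $z$ with $z_0\in Y$, take a $\TD(k,m+1)$ whose column $i$ has symbol set $(\{z_i\}\times[m])\cup\{z_0\}$. Name its symbols so that $(z_0,\ldots,z_0)$ is a run, and delete that run. Pair every remaining run with every run of $W(1;u)$.
\item Take one $W(r;u)$ whose column $i$ has symbol set $Y\times[u_i]$.
\end{enumerate}
Prescribe symbols $(\alpha,\gamma)$ and $(\beta,\delta)$ in distinct columns $i,j$. We show that they occur together $U/(u_iu_j)$ times.

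If $\alpha,\beta\notin Y$, they prescribe $z_i$ and $z_j$. If $\alpha\notin Y$ and $\beta\in Y$, they prescribe $z_i$ and $z_0$, and the case with $\alpha,\beta$ interchanged is the same. In each of these cases there is exactly one suitable run $z$. Its piece contains the prescribed pair $U/(u_iu_j)$ times, since the deleted run has both entries in $Y$.

Finally, let $\alpha,\beta\in Y$. Pieces of the first kind use no symbol of $Y$. In a piece of the second kind, the only possible pair from $Y$ is $(z_0,z_0)$, and the unique run containing it was deleted. So the prescribed pair occurs only in the $W(r;u)$, again $U/(u_iu_j)$ times.
\end{proof}

\begin{proposition}\label{prop:allq}
There is an absolute constant $c_1$ with the following property. If $k\ge3$ and $\rho(u)\ge c_1k^{16}$, then a $W(q;u)$ exists for every positive integer $q\ne2$.
\end{proposition}

\begin{proof}
With $x_0$ as in (I), put $c_0=\max(54,2x_0)$ and $c_1=3c_0^3$. Fix $k$ and $u$, and use induction on $q$. The case $q=1$ is (W1). For $3\le q\le c_0k^4$, Lemma~\ref{lem:small} applies because $3k^4q^3\le c_1k^{16}$.

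Let $q>c_0k^4$. Choose $m$ so that $m+1$ is the power of two with $k<m+1\le2k$. Then $3\le m<2k$, and a $\TD(k,m+1)$ exists. Put $x=q/(m+1)$, so that
\[
 x\ge c_0k^3/2\ge\max(27k^3,x_0).
\]
By (I) there is a prime $t\in[x,x+x^{2/3}]$. Since $t\ge k$, a $\TD(k+1,t)$ exists. The integer $r=q-mt$ satisfies
\[
 r\le(m+1)x-mx=x\le t,\qquad
 r\ge x-mx^{2/3}=x^{2/3}(x^{1/3}-m)\ge x^{2/3}k\ge3.
\]
Both $m$ and $r$ are thus at least 3 and less than $q$. Induction supplies $W(m;u)$ and $W(r;u)$, and Lemma~\ref{lem:wilson} gives $W(q;u)$.
\end{proof}

\section{Core two: blocks with four or six rows}\label{sec:two}

A block with two rows is too short for the switch in Section~\ref{sec:blocks}, and Lemma~\ref{lem:exception} shows that this reflects a real obstruction. For core two we use longer blocks whenever the parameters allow them.

\begin{lemma}\label{lem:two}
Let $k\ge4$. The following arrays with $k$ columns exist:
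\begin{enumerate}
\item[(a)] an $\MOA(4n;n,2,\ldots,2)$, for every $n\ge768k^4$;
\item[(b)] a $W(2;(w,1,\ldots,1))$, for every even $w\ge1536k^4$;
\item[(c)] a $W(2;u)$, whenever at least two weights exceed 1 and $U\ge(1944k^4)^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use Proposition~\ref{prop:blocks} with $b=4$, $\sigma_j=2$, and $v_j=1$. Here $F_{ij}=n\ge3\cdot4^4k^4$, and $4\mid bF_{ij}$.

(b) Take the array in (a) with $n=w/2$ and delete its first column. This leaves $2w$ runs and $k-1$ two-level columns. For each run, add the complementary run, and give these two runs a symbol of their own in a new first column. The result is an $\MOA(4w;2w,2,\ldots,2)$.

(c) Order the weights so that $u_1\ge u_2\ge\cdots\ge u_k$. Since $u_2\ge2$, it is a sum of terms equal to 2 or 3. By (W3), it is enough to construct $W(2;(u_1,d,u_3,\ldots,u_k))$ for $d=2$ and $d=3$. In Proposition~\ref{prop:blocks}, take
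\[
 b=2d,\qquad n=2u_1,\qquad(\sigma_2,v_2)=(2d,1),\qquad
 (\sigma_j,v_j)=(2,u_j)\quad(3\le j\le k).
\]
These choices give the desired run size and levels. Each $F_{ij}$ is a multiple of $n$ and hence even. Each $\sigma_i\sigma_j$ divides $4d=2b$, so it divides $bF_{ij}$.

For the size condition, put $P=U/(u_2u_3u_4)$. Then $P\ge u_1$, so $u_2u_3u_4\le P^3$ and $U\le P^4$. Therefore
\[
 F_{ij}=\frac{2U}{u_2v_iv_j}\ge2P\ge2U^{1/4}\ge3\cdot6^4k^4\ge3k^4b^4.\qedhere
\]
\end{proof}

\section{Assembling the cases}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
Take the weights from Lemma~\ref{lem:core}, so that $U=N/q^2\ge C'k^{48}$. If $k\le3$, a $\TD(k,q)$ exists and (W2) finishes the proof. Assume $k\ge4$, and order the columns so that $u_1\ge\cdots\ge u_k$. Choose the absolute constant $C'$ so that, for every $k\ge4$,
\[
 C'k^{48}\ge\max\bigl\{(c_1k^{16})^3,\ (1944k^4)^4,\ 1536(k+1)^4\bigr\}.
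\]

Suppose first that $q\ne2$. We have $\rho(u)=U/(u_2u_3)\ge u_1$, so $u_2u_3\le\rho(u)^2$ and $U\le\rho(u)^3$. Hence $\rho(u)\ge c_1k^{16}$, and Proposition~\ref{prop:allq} gives $W(q;u)$. If $q=2$ and $u_2\ge2$, Lemma~\ref{lem:two}(c) gives $W(q;u)$. In both cases, collapsing yields the required array.

It remains to treat $q=2$ and $u_2=\cdots=u_k=1$. Here $N=4U$, $s_2=\cdots=s_k=2$, and $s_1\mid2U$. There are four possibilities.
\begin{enumerate}
\item If $s_1$ is odd, then $s_1\mid U$. Collapse the array of Lemma~\ref{lem:two}(a) with $n=U$.
\item If $s_1=2$, apply Lemma~\ref{lem:two}(a) with $n=U$ and $k+1$ columns, and delete the first column.
\item If $s_1=2w$ with $1<w<U$, then $w\mid U$. Apply Lemma~\ref{lem:two}(c) to the weights $(w,U/w,1,\ldots,1)$, and collapse the second column to two levels.
\item If $s_1=2U=N/2$, then $U$ is even because the parameters are not exceptional. Apply Lemma~\ref{lem:two}(b) with $w=U$.\qedhere
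\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}]
Exceptional parameters are excluded by Lemma~\ref{lem:exception}. For the others, take $n_0$ from (B), put $C=n_0^2C'$, and let $q$ be the core.

If $q\ge n_0k^{15}$, then (B) gives at least $k$ MOLS of order $q$, and hence a $\TD(k,q)$. The array exists by (W2) and Lemma~\ref{lem:core}. If $q<n_0k^{15}$, then
\[
 \frac N{q^2}\ge\frac{Ck^{78}}{n_0^2k^{30}}=C'k^{48},
\]
and the array exists by Theorem~\ref{thm:surplus}. This proves Theorem~\ref{thm:main}. For fixed $k$, only finitely many admissible parameter sets have $N<Ck^{78}$, which proves Theorem~\ref{thm:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rtd}]
An $\RTD_\lambda(k,q)$ is a $W(q;u)$ with the $k+1\ge4$ weights $u=(\lambda,1,\ldots,1)$, and $\rho(u)=\lambda$. Choose $C''$ so that $C''k^{16}\ge\max\{c_1(k+1)^{16},1536(k+1)^4\}$ for all $k\ge3$. Proposition~\ref{prop:allq} gives the design when $q\ge3$, and Lemma~\ref{lem:two}(b) gives it when $q=2$ and $\lambda$ is even. When $q=2$ and $\lambda$ is odd, the parameters $(4\lambda;2\lambda,2,\ldots,2)$ are exceptional, and Lemma~\ref{lem:exception} excludes them.
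\end{proof}

\end{document}
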